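\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{c_{\mathrm{H}}}
\newcommand{\NG}{N_{\mathrm{G}}}
\newcommand{\EH}{\mathcal{E}_{\mathrm{H}}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}

\begin{document}

\title[Gaussian rates in convex stochastic optimization]{On Gaussian rates in convex stochastic optimization: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartl and Mendelson showed that a median-of-means tournament solves a convex stochastic optimization problem with the accuracy and confidence predicted by the central limit theorem, even for finite, heavy-tailed samples. We give a short proof of their theorem. It uses no nets, no empirical process theory and no random matrix theory, and its most advanced tool is Hoeffding's bound for the binomial distribution. The proof also gives more: the H\"older condition on the Hessian can be dropped, and the term $d\log(2d)$ in the required sample size becomes $d$.
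\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and appetizer}

A \emph{convex stochastic optimization problem} consists of a convex set of actions $\X\subseteq\R^d$, a random element $\xi$ of a measurable space $\Xi$, and a cost $F\colon\X\times\Xi\to\R$ that is convex in the action. One looks for the solution $x^\ast$ of
\[
\min_{x\in\X} f(x),\qquad f(x):=\E[F(x,\xi)],
\]
having seen only independent copies $\xi_1,\dots,\xi_N$ of $\xi$.

With heavy tails, the minimizer of the empirical mean can miss $x^\ast$ with a probability that is only polynomially small in $N$. Bartl and Mendelson \cite[Theorem 2.9]{BM} proved that a median-of-means tournament does much better. Suppose for the moment that $\nabla^2f(x^\ast)=\mathrm{Id}$, and let $\mathbb{G}$ be the covariance matrix of $\nabla F(x^\ast,\xi)$. With probability at least $1-2\exp(-cN\min\{1,r^2/\lambda_{\max}(\mathbb{G})\})$, the tournament returns an action within distance $r$ of $x^\ast$ whose optimality gap is of order $r^2$, provided that
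\begin{equation}
\label{eq:old}
N\gtrsim\max\left\{d\log(2d),\ N_{\mathrm{H},\mathcal{E}},\ \frac{\trace(\mathbb{G})}{r^2}\right\}.
\end{equation}
The term $N_{\mathrm{H},\mathcal{E}}$ comes from a H\"older condition on the Hessian of $F$.

The proof occupies Sections 4 and 5 of \cite{BM}. It first bounds the smallest singular value of a random matrix in a way that is stable under the removal of observations. It then transports this bound from $x^\ast$ to nearby points, and treats the gradient twice, once for each kind of error. It uses four nets, Talagrand's concentration inequality, the matrix Bernstein and dual Sudakov inequalities, symmetrization, contraction and bounded differences.

\emph{Our contribution} is a proof that needs none of these. To see the idea, let $x^\ast=0$ and split the sample into blocks. For one fixed point it is easy to show that most blocks behave as they should. Call the point \emph{typical} if they do. The whole difficulty is to handle all points at once. By Fubini's theorem, the atypical points are likely to have exponentially small measure under any probability measure fixed in advance. This suffices to express \emph{every} point through \emph{two} typical ones.

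Indeed, on each block the excess cost is the sum of a linear function $M$ and a non-negative convex function $D$, and
\[
M(x)=M(x+z)-M(z),\qquad
D(x)\geq D\big((1-\varepsilon)x+\varepsilon z\big)-\varepsilon D(z).
\]
Take $z$ Gaussian in the first relation, and uniformly distributed over the actions near $x^\ast$ in the second. In each case, both points on the right-hand side are typical with positive probability. Since $D$ is handled as a convex function and not as a perturbed quadratic form, the first two terms in \eqref{eq:old} collapse to $d$.

\medskip
\noindent{\bf Plan of the article.}
Section \ref{sec:main} states the theorem, recalls the tournament and discusses earlier work. Section \ref{sec:atypical} records the Fubini argument, and Section \ref{sec:proof} applies it twice to prove the theorem. Section \ref{sec:remarks} notes two by-products.

\section{Main result}
\label{sec:main}

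\subsection{Gaussian rates under heavy tails}

We keep the notation of \cite{BM}. In particular, if $\X$ is not open, derivatives are continuous functions on $\X$ for which the fundamental theorem of calculus holds along segments.

\begin{assumption}[Convexity and coercivity]
\label{ass:convex}
The set $\X$ is closed and convex, and each $F(\cdot,\gamma)$, $\gamma\in\Xi$, is convex and twice continuously differentiable. For each $x\in\X$, we have $F(x,\xi),\nabla^2F(x,\xi)\in L_1$ and $\nabla F(x,\xi)\in L_2$. The function $f$ attains its minimum at $x^\ast\in\X$, and $\mathbb{H}:=\E[\nabla^2F(x^\ast,\xi)]$ is positive definite.
\end{assumption}

Distances are measured in the norm $\|z\|:=\langle\mathbb{H}z,z\rangle^{1/2}$.

\begin{assumption}[Integrability of the Hessian]
\label{ass:L}
For some $L\geq1$, we have $\E[\langle\nabla^2F(x^\ast,\xi)z,z\rangle^2]\leq L$ whenever $\|z\|=1$.
\end{assumption}

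The deviation of $F$ from a quadratic function is measured by
\[
\EH(x):=\sup_{t\in[0,1]}\big|\big\langle\big(\nabla^2F(x^\ast+t(x-x^\ast),\xi)-\nabla^2F(x^\ast,\xi)\big)(x-x^\ast),x-x^\ast\big\rangle\big|.
\]

\begin{assumption}[Deviation from a quadratic function]
\label{ass:E}
Let $c_1$ be the constant of Theorem \ref{thm:main}. For some $r_0\in(0,1)$, each $x\in\X$ with $\|x-x^\ast\|\leq r_0$ satisfies
\[
\P\left[\EH(x)\leq\tfrac18\|x-x^\ast\|^2\right]\geq1-c_1.
\]
\end{assumption}

With $\mathbb{G}:=\Cov[\nabla F(x^\ast,\xi)]$, put
\[
\sigma^2:=\lambda_{\max}(\mathbb{H}^{-1}\mathbb{G}),\qquad
\NG(r):=\frac{\trace(\mathbb{H}^{-1}\mathbb{G})}{r^2},
\]
and fix any
\[
\cH\geq\tfrac12\sup\big\{\langle\E[\nabla^2F(y,\xi)]z,z\rangle:\ y\in\X,\ \|y-x^\ast\|<r_0,\ \|z\|\leq1\big\}.
\]
The choice $y=x^\ast$ shows that $\cH\geq\frac12$. If $\cH=\infty$, the bounds on the prediction error below are void.

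\begin{theorem}[Estimation and prediction error]
\label{thm:main}
There are $c_1,c_2,c_3>0$, depending only on $L$, with the following property. Under Assumptions \ref{ass:convex}, \ref{ass:L} and \ref{ass:E}, let $r\in(0,r_0)$ and
\[
N\geq c_2\max\{d,\NG(r)\}.
\]
Then, with probability at least $1-2\exp(-c_3N\min\{1,r^2/\sigma^2\})$, the output $\widehat{x}_N^\ast$ of the procedure in Section \ref{sec:procedure} satisfies
\[
\|\widehat{x}_N^\ast-x^\ast\|\leq r
\qquad\text{and}\qquad
f(\widehat{x}_N^\ast)\leq f(x^\ast)+2\cH r^2.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 2.9]{BM}. That result assumes in addition that $\nabla^2F(\cdot,\xi)$ is $\alpha$-H\"older on the $r_0$-ball around $x^\ast$, with an integrable constant $K(\xi)$. Dominated convergence then gives $\nabla^2f=\E[\nabla^2F(\cdot,\xi)]$ inside this ball. So our $\|\cdot\|$, $\sigma$ and $\NG$ are those of \cite{BM}, and the constant $\cH$ defined there is an admissible choice here. The sample size required in \cite{BM} is a multiple of $\max\{d\log(2d),N_{\mathrm{H},\mathcal{E}},\NG(r)\}$, where $N_{\mathrm{H},\mathcal{E}}=\frac d\alpha\log(r_0^\alpha\E[K(\xi)]+2)$, and $d\leq2d\log(2d)$.

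The gain can exceed a logarithm. For portfolio optimization with exponential utility, $N_{\mathrm{H},\mathcal{E}}$ causes the term $d^{3/2}$ in the sample size of \cite[Corollary 2.10]{BM}. Using Theorem \ref{thm:main} in the proof of that corollary replaces this term by $d$.
\end{remark}

\subsection{The procedure}
\label{sec:procedure}

We fix all constants now, with no attempt to optimize them:
\begin{equation}
\label{eq:constants}
p:=\frac1{32L},\qquad
\varepsilon:=\frac p{32},\qquad
\theta:=\min\left\{\frac{p^2}{30\log(3/\varepsilon)},\ \frac{\varepsilon^2}{8e^{120}}\right\},
\end{equation}
and $c_1:=p$, $c_2:=2/\theta$, $c_3:=\theta/2$. The procedure is the tournament of \cite[Section 2.4]{BM}.

\begin{enumerate}[(Step 1)]
\item
Let $m:=\lceil\theta^{-1}\max\{1,\sigma^2/r^2\}\rceil$ and $n:=\lfloor N/m\rfloor$. Fix disjoint blocks $I_1,\dots,I_n\subseteq\{1,\dots,N\}$ of size $m$, and write $\widehat f_j:=\frac1m\sum_{i\in I_j}F(\cdot,\xi_i)$.
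\item
An action $x$ \emph{wins the match} against $y$ if $\widehat f_j(x)<\widehat f_j(y)$ for more than $n/2$ indices $j$. It is a \emph{champion} if it wins against all $y\in\X$ with $\|x-y\|\geq r$.
\item
An action $x$ \emph{wins its home match} against $y$ if $\widehat f_j(x)\leq\widehat f_j(y)+\cH r^2/4$ for more than $n/2$ indices $j$. A \emph{winner} is a champion that wins its home match against all champions. The output $\widehat{x}_N^\ast$ is any winner, or any action if there is no winner.
\end{enumerate}

In \cite{BM}, Step 3 is played on a second sample of size $N$. This turns out to be unnecessary, and our proof covers both versions.

Since $\NG(r)\geq\sigma^2/r^2$, we have $m\leq\frac2\theta\max\{1,\sigma^2/r^2\}\leq N$. Hence $n\geq1$ and $nm\geq N/2$, so that
\begin{equation}
\label{eq:sizes}
\theta m\geq\max\left\{1,\frac{\sigma^2}{r^2}\right\},\qquad
\theta nm\geq\max\{d,\NG(r)\},
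\end{equation}
and $2n\geq N/m\geq c_3N\min\{1,r^2/\sigma^2\}$. As $3e^{-4n}\leq2e^{-2n}$, Theorem \ref{thm:main} follows from the next two propositions, both stated under its hypotheses.

\begin{proposition}[Estimation error]
\label{prop:estimation}
With probability at least $1-2e^{-4n}$, the action $x^\ast$ is a champion and all champions $x$ satisfy $\|x-x^\ast\|<r$.
\end{proposition}

\begin{proposition}[Prediction error]
\label{prop:prediction}
With probability at least $1-3e^{-4n}$, the conclusion of Proposition \ref{prop:estimation} holds, $x^\ast$ is a winner, and all winners $x$ satisfy $f(x)\leq f(x^\ast)+\frac32\cH r^2$.
\end{proposition}

\subsection{Related literature}

Median-of-means tournaments are due to Lugosi and Mendelson \cite{LMmean,LMrisk}. Splitting the excess cost into a multiplier and a quadratic term, and bounding the latter by counting observations, is Mendelson's small-ball method \cite{Mlearn}. We take this frame from \cite{BM}, together with the deduction of the two propositions from estimates on the blocks. What changes is the proof of those estimates. Related results under other hypotheses are in \cite{CLL} for Lipschitz losses and in \cite{Mnew} for regression losses with bounded second derivative. We know of no other proof of \cite[Theorem 2.9]{BM}.

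Integrating over the parameter in place of a union bound is the PAC-Bayesian idea, of which Lemma \ref{lem:atypical} is a rudimentary form. It was used for mean estimation by Catoni and Giulini \cite{CG}, for the lower tail of sample covariance matrices by Oliveira \cite{O} and Mourtada \cite{Mou}, and for counting large observations by Oliveira and Rico \cite{OR}. The estimate on the multiplier term, Lemma \ref{lem:multiplier}, is in essence that of \cite{LMmean}. We reprove it with a Gaussian shift, a device found in \cite{CG} and in the usual proof of the dual Sudakov inequality \cite[Section 3.3]{LT}. Writing a point as a difference of two points of a large set goes back to Steinhaus.

The main simplification concerns the quadratic term. The volume of a shrunken copy of a convex set was exploited by Blum and Kalai \cite{BK} in their analysis of Cover's universal portfolio, and later in online convex optimization \cite{HAK}. Carmon, Livni and Yehudayoff \cite{CLY} work, as we do, with the non-negative first-order remainder at $x^\ast$. They control it for bounded Lipschitz costs by means of a net. That convexity turns pointwise control into uniform control is classical in asymptotic statistics \cite{HP}. We have not seen these ideas combined as in the proof of Lemma \ref{lem:quadratic}.

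\section{On the measure of the set of atypical points}
\label{sec:atypical}

Let $T\subseteq\R^d$ be a Borel set and let $E\subseteq T\times\Xi^m$ be measurable. Say that block $j$ is \emph{bad for} $w\in T$ if $(w,(\xi_i)_{i\in I_j})\in E$, and \emph{good for} $w$ otherwise. A point of $T$ is \emph{typical} if at most $n/10$ blocks are bad for it. Thus, for any two typical points, at least $4n/5$ blocks are good for both. Let $\mathcal{A}\subseteq T$ be the random set of points that are not typical.

\begin{lemma}
\label{lem:atypical}
Let $\mu$ be a probability measure on $\R^d$ and let $s\geq1$. Suppose that, for each $w\in T$, a given block is bad for $w$ with probability at most $e^{-30s}$. Then $\mu(\mathcal{A})\leq e^{-sn}$ with probability at least $1-e^{-sn}$.
\end{lemma}

\begin{proof}
The blocks are independent and there are $2^n$ sets of blocks, so $\P[w\in\mathcal{A}]\leq2^n(e^{-30s})^{n/10}\leq e^{-2sn}$ for each $w\in T$. Fubini's theorem gives $\E[\mu(\mathcal{A})]\leq e^{-2sn}$, and Markov's inequality finishes the proof.
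\end{proof}

\section{Proof of the main result}
\label{sec:proof}

The assumptions, the parameters and the procedure are invariant under the change of variables $x\mapsto\mathbb{H}^{1/2}(x-x^\ast)$. We may therefore assume that $x^\ast=0$ and $\mathbb{H}=\mathrm{Id}$, so that $\|\cdot\|$ is the Euclidean norm. Write
\[
\mathcal{B}_r:=\{x\in\X:\|x\|\leq r\},\qquad
\mathcal{S}_r:=\{x\in\X:\|x\|=r\},\qquad
g:=\E[\nabla F(0,\xi)].
\]
For $x\in\X$ we have $\langle g,x\rangle\geq0$, because the quotients $(F(tx,\xi)-F(0,\xi))/t$ have non-negative mean and decrease to $\langle\nabla F(0,\xi),x\rangle$ as $t\downarrow0$. The remainder
\begin{equation}
\label{eq:D}
\begin{split}
D(x,\xi)&:=F(x,\xi)-F(0,\xi)-\langle\nabla F(0,\xi),x\rangle\\
&\phantom{:}=\int_0^1(1-t)\langle\nabla^2F(tx,\xi)x,x\rangle\,dt
\end{split}
\end{equation}
is non-negative and convex in $x$. Being continuous in $x$, it is jointly measurable. On block $j$,
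\begin{equation}
\label{eq:decomposition}
\widehat f_j(x)-\widehat f_j(0)=\langle g,x\rangle+M_j(x)+Q_j(x),
\end{equation}
where the \emph{multiplier term} and the \emph{quadratic term} are
\[
M_j(x):=\frac1m\sum_{i\in I_j}\langle\nabla F(0,\xi_i)-g,x\rangle,
\qquad
Q_j(x):=\frac1m\sum_{i\in I_j}D(x,\xi_i)\geq0.
\]
We need one estimate for each of them.

\begin{lemma}
\label{lem:quadratic}
With probability at least $1-e^{-4n}$, every $x\in\mathcal{S}_r$ satisfies $Q_j(x)\geq3\varepsilon r^2$ on at least $4n/5$ blocks.
\end{lemma}

\begin{lemma}
\label{lem:multiplier}
With probability at least $1-e^{-4n}$, every $x\in\R^d$ with $\|x\|\leq r$ satisfies $|M_j(x)|\leq2\varepsilon r^2$ on at least $4n/5$ blocks.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:estimation}]
Suppose that the conclusions of both lemmas hold. Let $x\in\X$ with $\|x\|\geq r$, and put $u:=rx/\|x\|\in\mathcal{S}_r$. By convexity of $\widehat f_j$ and \eqref{eq:decomposition},
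\begin{equation}
\label{eq:far}
\widehat f_j(x)-\widehat f_j(0)\geq\frac{\|x\|}r\big(\widehat f_j(u)-\widehat f_j(0)\big)\geq\varepsilon r\|x\|>0
\end{equation}
on at least $3n/5$ blocks. So $0$ wins the match against $x$, and $x$ does not win against $0$. Hence $0$ is a champion and no such $x$ is.
\end{proof}

\subsection{Estimation error, the quadratic term}

Assumptions \ref{ass:L} and \ref{ass:E} enter only through the following statement about one point and one observation.

\begin{lemma}
\label{lem:pointwise}
For each $w\in\mathcal{B}_r$,
\[
\P\left[D(w,\xi)\geq\|w\|^2/8\right]\geq7p
\qquad\text{and}\qquad
\P\left[D(w,\xi)>r^2/p\right]\leq2p.
\]
\end{lemma}

\begin{proof}
The case $w=0$ is trivial. Otherwise, $W:=\langle\nabla^2F(0,\xi)w,w\rangle/\|w\|^2$ is non-negative, with $\E[W]=1$ and $\E[W^2]\leq L$. By Markov's inequality, $\P[W>1/p]\leq p$. By the Cauchy--Schwarz inequality, $1\leq\frac12+(L\,\P[W\geq\frac12])^{1/2}$, so $\P[W\geq\frac12]\geq\frac1{4L}=8p$.

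By \eqref{eq:D} and Assumption \ref{ass:E}, with probability at least $1-p$,
\[
\big|2D(w,\xi)-W\|w\|^2\big|\leq\EH(w)\leq\|w\|^2/8.
\]
On this event, $W\geq\frac12$ implies $D(w,\xi)\geq\|w\|^2/8$, and $W\leq1/p$ implies $D(w,\xi)\leq r^2/p$.
\end{proof}

Recall Hoeffding's bound \cite{H}: if $S$ is binomial with $m$ trials and $t>0$, then each of the events $\{S\geq\E[S]+tm\}$ and $\{S\leq\E[S]-tm\}$ has probability at most $e^{-2t^2m}$.

\begin{proof}[Proof of Lemma \ref{lem:quadratic}]
We may assume that $\mathcal{S}_r\neq\emptyset$. Then $T:=\mathcal{B}_r$ is a convex body in its linear span, which has dimension $k\in\{1,\dots,d\}$. Let $\mu$ be the normalized $k$-dimensional volume on $\mathcal{B}_r$. Call block $j$ good for $w\in\mathcal{B}_r$ if
\begin{align*}
|\{i\in I_j:D(w,\xi_i)\geq\|w\|^2/8\}|&\geq6pm\quad\text{and}\\
|\{i\in I_j:D(w,\xi_i)>r^2/p\}|&\leq3pm.
\end{align*}
Put $s:=p^2m/30$. By \eqref{eq:constants} and \eqref{eq:sizes}, $s\geq\log(3/\varepsilon)\geq4$ and $sn\geq d\log(3/\varepsilon)$. By Lemma \ref{lem:pointwise} and Hoeffding's bound, a block is bad for $w$ with probability at most $2e^{-2p^2m}\leq e^{-30s}$. So Lemma \ref{lem:atypical} shows that $\mu(\mathcal{A})\leq\varepsilon^d/3$ with probability at least $1-e^{-4n}$. Fix a sample for which this holds.

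Let $x\in\mathcal{S}_r$. The map $z\mapsto(1-\varepsilon)x+\varepsilon z$ sends $\mathcal{B}_r$ into itself and multiplies volumes by $\varepsilon^k\geq\varepsilon^d$. Therefore
\[
\mu(\{z:(1-\varepsilon)x+\varepsilon z\in\mathcal{A}\})\leq\varepsilon^{-d}\mu(\mathcal{A})\leq\tfrac13.
\]
Since also $\mu(\mathcal{A})\leq\frac13$, there is $z\in\mathcal{B}_r$ such that $z$ and $y:=(1-\varepsilon)x+\varepsilon z$ are both typical. Note that $\|y\|^2\geq(1-2\varepsilon)^2r^2\geq r^2/2$.

At least $4n/5$ blocks are good for both $y$ and $z$. Each of them contains at least $6pm-3pm=3pm$ indices $i$ with $D(y,\xi_i)\geq r^2/16$ and $D(z,\xi_i)\leq r^2/p$. For these indices, convexity gives
\[
D(x,\xi_i)\geq(1-\varepsilon)D(x,\xi_i)\geq D(y,\xi_i)-\varepsilon D(z,\xi_i)\geq\frac{r^2}{16}-\frac{r^2}{32}=\frac{r^2}{32}.
\]
The other summands are non-negative, so $Q_j(x)\geq3pr^2/32=3\varepsilon r^2$ on each of these blocks.
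\end{proof}

\subsection{Estimation error, the multiplier term}

We argue in the same way, with a translation in place of the homothety and a Gaussian measure in place of the volume.

\begin{proof}[Proof of Lemma \ref{lem:multiplier}]
Let $\mu$ be the centred Gaussian measure on $\R^d$ with covariance $\frac{r^2}n\mathrm{Id}$, and let
\[
T:=\{w\in\R^d:\langle\mathbb{G}w,w\rangle\leq8\theta mr^4\}.
\]
Call block $j$ good for $w\in T$ if $|M_j(w)|\leq\varepsilon r^2$. As $\E[M_j(w)^2]=\langle\mathbb{G}w,w\rangle/m$, Chebyshev's inequality shows that a block is bad for $w$ with probability at most $8\theta/\varepsilon^2\leq e^{-120}$. By Lemma \ref{lem:atypical} with $s=4$, we have $\mu(\mathcal{A})\leq e^{-4n}$ with probability at least $1-e^{-4n}$. Fix a sample for which this holds.

Let $\|x\|\leq r$. By \eqref{eq:sizes},
\[
\int\langle\mathbb{G}(x+z),x+z\rangle\,\mu(dz)\leq r^2\sigma^2+\frac{r^2}n\trace(\mathbb{G})\leq2\theta mr^4,
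\]
so $\mu(\{z:x+z\notin T\})\leq\frac14$ by Markov's inequality. The translate of $\mu$ by $x$ has density $h(w)=\exp\big(\frac n{r^2}(\langle x,w\rangle-\frac12\|x\|^2)\big)$ with respect to $\mu$, and $\int h^2\,d\mu=\exp(n\|x\|^2/r^2)\leq e^n$. By the Cauchy--Schwarz inequality,
\[
\mu(\{z:x+z\in\mathcal{A}\})=\int_{\mathcal{A}}h\,d\mu\leq\big(e^n\mu(\mathcal{A})\big)^{1/2}\leq e^{-3/2}<\tfrac14.
\]
Thus $x+z$ is a typical point of $T$ for a set of $z$ of measure greater than $\frac12$. The same holds with $0$ in place of $x$, so there is $z$ for which $x+z$ and $z$ are both typical. At least $4n/5$ blocks are good for both points, and on these
\[
|M_j(x)|=|M_j(x+z)-M_j(z)|\leq2\varepsilon r^2.\qedhere
\]
\end{proof}

\subsection{Prediction error}

Because $M_j$ is centred, no further probabilistic estimate is needed, even when $x^\ast$ lies on the boundary of $\X$.

\begin{proof}[Proof of Proposition \ref{prop:prediction}]
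With probability at least $1-3e^{-4n}$, the conclusion of Proposition \ref{prop:estimation} holds, and that of Lemma \ref{lem:multiplier} holds for the blocks used in Step 3. This is a union bound, so it does not matter whether those blocks come from a second sample. On this event $0$ is a champion and all champions lie in $\mathcal{B}_r$. By \eqref{eq:decomposition}, and since $Q_j\geq0$ and $2\varepsilon\leq\frac18\leq\cH/4$, every $x\in\mathcal{B}_r$ satisfies
\begin{equation}
\label{eq:near}
\widehat f_j(x)-\widehat f_j(0)\geq\langle g,x\rangle-2\varepsilon r^2\geq\langle g,x\rangle-\frac{\cH r^2}4
\end{equation}
on at least $4n/5$ of the blocks of Step 3. As $\langle g,x\rangle\geq0$, it follows that $0$ is a winner.

Any winner $x$ wins its home match against $0$, so $\widehat f_j(x)-\widehat f_j(0)\leq\cH r^2/4$ on more than $n/2$ blocks. One of these blocks also satisfies \eqref{eq:near}, which gives $\langle g,x\rangle\leq\cH r^2/2$. Taking expectations in \eqref{eq:D} and using the definition of $\cH$, we conclude that
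\[
f(x)-f(0)=\langle g,x\rangle+\E[D(x,\xi)]\leq\langle g,x\rangle+\cH\|x\|^2\leq\tfrac32\cH r^2.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Concluding remarks}
\label{sec:remarks}

We keep the normalization of Section \ref{sec:proof}.

\begin{remark}[A procedure with fewer parameters]
The tournament has to know $\|\cdot\|$ and $\cH$. Once the blocks are chosen, the minmax rule of Lecu\'e and Lerasle \cite{LL} needs neither, and the same two lemmas apply to it. Let
\[
\Psi(x):=\sup_{y\in\X}\ \operatorname*{median}_{j}\big(\widehat f_j(x)-\widehat f_j(y)\big),
\]
and choose $\widehat x\in\X$ with $\Psi(\widehat x)\leq\inf\Psi+\varepsilon r^2$. Suppose that the conclusions of Lemmas \ref{lem:quadratic} and \ref{lem:multiplier} hold. Then \eqref{eq:far} and \eqref{eq:near} give $\Psi(0)\leq2\varepsilon r^2$, so $\Psi(\widehat x)\leq3\varepsilon r^2$. Taking $y=0$, we get $\|\widehat x\|\leq3r$ from \eqref{eq:far}, and then $\langle g,\widehat x\rangle\leq9\varepsilon r^2$ from \eqref{eq:decomposition} and Lemma \ref{lem:multiplier} applied to $\widehat x/3$. If $3r<r_0$, the action $\widehat x$ therefore satisfies both bounds of Theorem \ref{thm:main} with $3r$ in place of $r$.
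\end{remark}

\begin{remark}[On the role of the Hessian]
Besides defining the norm, second derivatives were used only to obtain Lemma \ref{lem:pointwise} and the bound $\E[D(x,\xi)]\leq\cH\|x\|^2$. Both are statements about the first-order remainder at a single point. Suppose that they hold on $\mathcal{B}_r$ for some $p\in(0,\frac1{32}]$ and $\cH\geq\frac12$. Then all hypotheses on the Hessian can be dropped, one continuous derivative suffices, and the proof goes through unchanged with constants depending only on $p$.
\end{remark}

\end{document}
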